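# Non-existence and generic symmetry of solutions of mixed, slip and Dirichlet problems for the isotropic and anisotropic stationary Navier–Stokes systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stationary incompressible Navier–Stokes system with a rotationally invariant $L^\infty$ viscosity tensor in a plane annulus and, under a non-degeneracy condition on the tensor, in an axially periodic cylindrical shell. For invariant boundary data of any size and a residual set of smooth invariant forces, we show that *every* weak solution is invariant. This yields problems with smooth data and no weak solution. For the classical system in the plane, the mixed problems with a do-nothing or traction condition and the pressure drop problem are not solvable in general. The flux problem with Navier's slip condition in an annulus is solvable for all data exactly when the friction satisfies the condition of Galdi and Yamamoto. Leray's flux problem with Dirichlet conditions has a negative answer for anisotropic viscosity, and in the plane the anisotropy may be arbitrarily small. We also obtain generic uniqueness without smallness assumptions.

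**Keywords** Stationary Navier–Stokes system · anisotropic viscosity · do-nothing condition · Navier slip condition · Leray's problem · non-existence · transversality

**Mathematics Subject Classification** 35Q30 · 76D03 · 35J57 · 35B06

## 1 Introduction

Existence results for the stationary Navier–Stokes system with large data usually rest on an a priori estimate. Leray [16] solved the Dirichlet problem in this way when the flux through each boundary component vanishes. Whether zero total flux is enough is known as Leray's problem. For constant viscosity, Korobkov, Pileckas and Russo [13] answered it positively in the plane and axisymmetric cases, and Zhang [20] extended their theorem to Lipschitz domains and finite energy data.

Kohr, Mikhailov and Wendland [12] studied the system with an anisotropic $L^\infty$ viscosity tensor that is elliptic only on symmetric trace-free matrices. In Lipschitz domains with connected boundary, they solved the incompressible Dirichlet problem, and the transmission problem without velocity jump, for arbitrary data. Tensors that are elliptic on all matrices were treated in [11].

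Heywood, Rannacher and Turek [9] proved existence for small data when the do-nothing condition is imposed on part of the boundary. The case of large data has remained open even in the plane (see [3, 15]). Lanzendörfer and Hron [15] showed that a large pressure drop admits no radial flow, but they found a non-radial flow numerically in that regime.

Galdi and Yamamoto [6] solved the plane flux problem with Navier's slip condition when the friction dominates the curvature. They reported an example of Korobkov and Ren in which the friction is smaller and the solutions form an unbounded set. They left open whether a solution exists for every friction coefficient.

To obtain a counterexample from symmetric data, one has to exclude the non-symmetric solutions, for which no estimate is available. In this paper we show that a generic symmetric force excludes all of them (Theorem 5.1). This has the following consequences.

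- For the classical system in any plane annulus, the mixed problems with a do-nothing or traction condition and the pressure drop problem have no weak solution for certain smooth data (Theorems 6.1 and 6.3).
- The question of Galdi and Yamamoto has a negative answer, and their condition is sharp in every annulus (Corollary 6.2).
- Leray's problem has a negative answer for a plane tensor of the class of [11] that is arbitrarily close to the identity (Theorem 7.1). The same holds for a three-dimensional tensor of the class of [12] in an axially periodic shell (Theorem 7.2).
- The plane Dirichlet problem for invariant tensors of the class of [12] has exactly one solution for generic invariant forces, whatever the size of the data (Theorem 7.3).

For example, there are smooth forces $\mathbf f$, as small as we wish in any $C^d$ norm, for which the problem
$$
\begin{cases}
-\Delta\mathbf u+(\mathbf u\cdot\nabla)\mathbf u+\nabla p=\mathbf f,\quad \operatorname{div}\mathbf u=0&\text{in }\{1<|\mathbf x|<2\}\subset\mathbb R^2,\\
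\mathbf u=-3\mathbf x&\text{on }|\mathbf x|=1,\\
\partial_\nu\mathbf u-p\boldsymbol\nu=0&\text{on }|\mathbf x|=2
\end{cases}\tag{1.1}
$$
has no solution in $H^1$.

The idea is that a non-invariant solution is never isolated, since it can be rotated, whereas solutions for a generic force should be non-degenerate. For arbitrary forces, generic non-degeneracy is due to Foias and Temam [5]. In finite dimensions, the generic drift of equivariant systems along group orbits is known from Field [4] and Krupa [14]. The difficulty here is that an invariant force enters only the equation for the mean flow.

We overcome it by treating the radius as time, as in spatial dynamics [10], and the force as a control, and by computing Lie brackets. This is in the spirit of Sontag [19] and of Agrachev and Sarychev [1]. The brackets are separated by a force of limited smoothness, which plays the role of the noise in Hairer and Mattingly [7].

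Our forces come from a category argument and are not explicit. The do-nothing examples involve inflow through the do-nothing boundary. Leray's problem for constant viscosity in three dimensions is not decided here.

## 2 Navier–Stokes system with an invariant $L^\infty$ viscosity tensor

Let $R>1$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. In polar or cylindrical coordinates, let
$$
\Omega=\{1<r<R\}\ \text{ if } n=2,\qquad \Omega=\{1<r<R\}\times\mathbb T\ \text{ if } n=3 .
$$
The boundary components are $\Gamma_0=\{r=1\}$ and $\Gamma_1=\{r=R\}$, and $\boldsymbol\nu$ is the outer normal.

We write $x=\theta$ or $x=(\theta,z)$ for the variable in $G=\mathbb T^{n-1}$, which carries its normalized measure. Vector fields are identified with their components in the frame $\mathbf e_r,\mathbf e_\theta,\mathbf e_z$, denoted by superscripts. The subscript $T$ denotes the *tangential* part, orthogonal to $\mathbf e_r$. The operators $\nabla_T=(r^{-1}\partial_\theta,\partial_z)$ and $\operatorname{div}_T=\nabla_T\cdot$ act on components, and a prime denotes $\partial_r$. All $z$-entries are omitted if $n=2$.

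The group $G$ acts by the translations $\tau_\alpha$ of the variable $x$. A field is *invariant* if its components depend only on $r$. The Fourier coefficients of $g$ in $x$ are $g_k(r)$, $k\in\mathbb Z^{n-1}$, and the *spectrum* of $g$ is the set of $k$ with $g_k\not\equiv0$. On the mode $k$, the operator $\nabla_T$ is multiplication by $\mathrm i\kappa$, where $\kappa=\kappa(k,r)=(k_1/r,k_2)$.

Let $\mathbb A=(a_{ij}^{\alpha\beta})$ act on matrices by $(\mathbb A\zeta)_{i\alpha}=\sum_{j,\beta}a_{ij}^{\alpha\beta}\zeta_{j\beta}$. Let $(\nabla\mathbf u)_{j\beta}=\partial_\beta u_j$, and let $\mathbb E(\mathbf u)$ be the symmetric part of $\nabla\mathbf u$. We consider the system
$$
-\operatorname{div}\sigma+(\mathbf u\cdot\nabla)\mathbf u=\mathbf f,\qquad \operatorname{div}\mathbf u=0,\qquad \sigma=\mathbb A\nabla\mathbf u-p\,\mathbb I .\tag{2.1}
$$
For tangential vectors $e$ put $\mathsf Me=(\mathbb A(e\otimes\mathbf e_r)\mathbf e_r)_T$.

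**Assumption 2.1**

(i) The frame components of $\mathbb A$ are bounded measurable functions of $r$. For some $c>0$,
$$\mathbb A\zeta:\zeta\ge c\,|\zeta+\zeta^\top|^2\quad\text{for all trace-free }\zeta .$$

(ii) The tensor $\mathbb A$ is of class $C^\infty$ for $r\in\overline I$, where $I\subset(1,R)$ is some non-empty open interval.

(iii) If $n=3$, then on $\overline I$ the matrix $\mathsf M$ is symmetric with distinct eigenvalues. Its smooth orthonormal eigenvectors $e_1,e_2$ are such that no function $e_i(r)\cdot\kappa(k,r)$ with $k\ne0$ vanishes on a subinterval of $I$.

Condition (i) covers the ellipticity conditions of both [11] and [12], and it makes $\mathsf M$ uniformly positive definite. Jumps of $\mathbb A$ across concentric interfaces are allowed. We put $\mathsf m=\mathsf M^{-1}$, and $e_1=\mathbf e_\theta$ if $n=2$. On $I$ we write
$$
\mathsf me_i=m_ie_i,\qquad m_i>0,\qquad \partial_i=e_i\cdot\nabla_T\qquad(1\le i\le n-1).
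$$
Repeated indices are not summed.

Let $\mathbf u_*=-Fr^{-1}\mathbf e_r+U_*(r)$, where $F\in\mathbb R$ and $U_*$ is smooth and tangential. Let $\mathbf h$ be an invariant field on $\partial\Omega$. On each $\Gamma_j$ we impose one of the conditions

- **(D)** $\mathbf u=\mathbf u_*$;
- **(S)** $\mathbf u\cdot\boldsymbol\nu=\mathbf u_*\cdot\boldsymbol\nu$ and $(\sigma\boldsymbol\nu+\beta_j\mathbf u)_T=\mathbf h_T$, with a constant $\beta_j\ge0$;
- **(N)** $\sigma\boldsymbol\nu=\mathbf h$.

If $n=3$, at least one component must be of type (D) or (S). These hypotheses and Assumption 2.1 are in force throughout.

## 3 Functional framework and preliminaries

### 3.1 Weak solutions and adjoint solutions

Let $V$ be the space of divergence-free $\mathbf w\in H^1(\Omega)^n$ with $\mathbf w=0$ on the components of type (D) and $\mathbf w\cdot\boldsymbol\nu=0$ on those of type (S). Put $\beta=\beta_j$ on the latter and $\beta=0$ elsewhere. Define $\mathcal N:\mathbf u_*+V\to V'$ by
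$$
\begin{aligned}
a(\mathbf u,\mathbf w)&=\langle\mathbb A\nabla\mathbf u,\nabla\mathbf w\rangle_\Omega+\langle\beta\mathbf u,\mathbf w\rangle_{\partial\Omega},\\
\langle\mathcal N(\mathbf u),\mathbf w\rangle&=a(\mathbf u,\mathbf w)+\langle(\mathbf u\cdot\nabla)\mathbf u,\mathbf w\rangle_\Omega-\langle\mathbf h,\mathbf w\rangle_{\partial\Omega}.
\end{aligned}
$$
For $0\le d\le\infty$, let $\mathcal F^d$ be the space of invariant fields with components in $C^d([1,R])$. A *weak solution* with force $\mathbf f\in\mathcal F^0$ is any $\mathbf u\in\mathbf u_*+V$ such that $\mathcal N(\mathbf u)=\mathbf f$ in $V'$. No symmetry or energy bound is required of it.

The map $\mathcal N$ is a continuous quadratic polynomial and commutes with $G$. It is sequentially weakly continuous, because $H^1\subset L^4$ compactly. Korn's inequality gives
$$
a(\mathbf w,\mathbf w)\ge c\|\mathbf w\|_{H^1}^2-C\|\mathbf w\|_{L^2}^2,\qquad\mathbf w\in V.\tag{3.1}
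$$
The linearized convective term maps $V$ boundedly into $L^{3/2}$, and hence compactly into $V'$. Thus $D\mathcal N(\mathbf u):V\to V'$ is a Fredholm operator of index zero.

An *adjoint solution* at $\mathbf u$ is a field $\boldsymbol\xi\in V$ with $\langle D\mathcal N(\mathbf u)\mathbf w,\boldsymbol\xi\rangle=0$ for all $\mathbf w\in V$. By de Rham's theorem there are $p,p^*\in L^2(\Omega)$ such that (2.1) holds and
$$
-\operatorname{div}\sigma^*-(\mathbf u\cdot\nabla)\boldsymbol\xi+(\nabla\mathbf u)^\top\boldsymbol\xi=0,\qquad\sigma^*=\mathbb A^*\nabla\boldsymbol\xi-p^*\mathbb I,\tag{3.2}
$$
where $\mathbb A^*$ is the adjoint tensor. Equivalently,
$$
\operatorname{div}(\mathbb A^*\nabla\boldsymbol\xi)+2\mathbb E(\boldsymbol\xi)\mathbf u=\nabla(p^*+\mathbf u\cdot\boldsymbol\xi).\tag{3.3}
$$

### 3.2 The system as an evolution equation in the radial variable

The radial part of an invariant force is a gradient, and we absorb it into $p$. Write
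$$
\mathbf u=v\mathbf e_r+U,\qquad \mathbf t=\sigma\mathbf e_r=q\mathbf e_r+s,\qquad y=(v,U,\mathbf t),
$$
with $U$ and $s$ tangential. The divergence equation determines $v'$, and the definition of $s$ then determines $U'$. Hence $\nabla\mathbf u$ and $\sigma-q\mathbb I$ are linear expressions in $s,v,U,\nabla_Tv,\nabla_TU$. System (2.1) is therefore equivalent to
$$
\begin{aligned}
v'&=-\operatorname{div}_TU-r^{-1}v,\\
U'&=\mathsf ms+L_1(v,U),\\
\mathbf t'&=vU'+(U\cdot\nabla_T)U+r^{-1}vU^\theta\mathbf e_\theta+\big(vv'+U\cdot\nabla_Tv-r^{-1}(U^\theta)^2\big)\mathbf e_r\\
&\qquad-\nabla_Tq+L_2(v,U,s)-\mathbf f_T .
\end{aligned}\tag{3.4}
$$
In the last equation, $v'$ and $U'$ stand for the right-hand sides of the first two. The $L_j$ are linear differential operators in $x$, whose coefficients are bounded functions of $r$ and are smooth on $I$. The order of $L_1$ is at most one. That of $L_2$ is at most two in $(v,U)$ and at most one in $s$. We abbreviate (3.4) as
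$$y'=\mathcal X(r,y)-(0,0,\mathbf f_T).$$

In the same way, (3.2) is a linear system for $y^*=(\boldsymbol\xi,\mathbf t^*)$, where $\mathbf t^*=\sigma^*\mathbf e_r$. For a pair $\mathbf z=(\mathbf w,\mathbf g)$ of vector functions on $G$, regarded as a velocity and a traction, put
$$
\langle\eta(r),\mathbf z\rangle=r\int_G\big(\boldsymbol\xi\cdot\mathbf g-(\mathbf t^*+v\boldsymbol\xi)\cdot\mathbf w\big)\,dx .
$$
Let $\mathcal Y_\delta$ be the Banach space with the norm
$$|y|_\delta=\sum_ke^{\delta|k|}\big((1+|k|)(|v_k|+|U_k|)+|\mathbf t_k|\big).$$

**Lemma 3.1** *Let $\mathbf u$ be a weak solution with $\mathbf f\in\mathcal F^d$, $d<\infty$, and let $\boldsymbol\xi$ be an adjoint solution at $\mathbf u$.*

*(i) For some $\delta>0$, both $y$ and $y^*$ belong to $C([1,R];\mathcal Y_\delta)\cap C^{d+1}(I;\mathcal Y_\delta)$.*

*(ii) If the spectrum of $y(r_0)$ lies in a subgroup $\Lambda\subset\mathbb Z^{n-1}$ for one $r_0\in[1,R]$, then the spectrum of $\mathbf u$ lies in $\Lambda$.*

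*(iii) If $\boldsymbol\xi$ is a constant Cartesian vector for $r\in I$, then it is constant in $\Omega$.*

*(iv) On $I$ we have $\langle\eta',\mathbf z\rangle=-\langle\eta,D\mathcal X(y)\mathbf z\rangle$ for all smooth $\mathbf z=\mathbf z(x)$.*

*Proof.* The norm $\sum e^{\delta|k|}|g_k|$ is submultiplicative. Passing from $\delta$ to $\delta'<\delta$, an $x$-derivative costs a factor $C/(\delta-\delta')$. By Lemma A.1, $y\in L^2(1,R;\mathcal Y_\delta)$ for some $\delta>0$. Then (3.4) gives $y'\in L^1(1,R;\mathcal Y_{\delta'})$, so $y$ is continuous. Repeated use of (3.4) gives the regularity on $I$. The same argument applies to $y^*$, and (i) follows.

Now consider the equation for $\tau_\alpha y-y$, the linearization of (3.4), and the system for $y^*$. By the orders of $L_1$ and $L_2$, these three linear equations satisfy the hypothesis of Lemma A.2.

In (ii), it follows that $\tau_\alpha y=y$ whenever $e^{\mathrm ik\cdot\alpha}=1$ for all $k\in\Lambda$. This is the assertion.

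In (iii), a constant vector $\boldsymbol\xi^0$ solves (3.2) in $\Omega$ with the pressure $c-\mathbf u\cdot\boldsymbol\xi^0$. By (3.3), a suitable $c$ makes this pressure equal to $p^*$ for $r\in I$. We apply Lemma A.2 to the difference of the two solutions.

For (iv), it suffices to take a trigonometric polynomial $\mathbf z$. Lemma A.2 gives a local solution $\mathbf z(r)$ of the linearized system with this value at a given $r_0\in I$. Let $\mathbf w$ and $\Sigma$ be its velocity and stress. The linearized equation and (3.2) imply
$$\operatorname{div}\big(\Sigma^\top\boldsymbol\xi-\sigma^{*\top}\mathbf w-(\boldsymbol\xi\cdot\mathbf w)\mathbf u\big)=0.$$
Thus $\langle\eta(r),\mathbf z(r)\rangle$ is constant, and we differentiate it at $r_0$. ∎

## 4 The adjoint linearized problem for forces of limited smoothness

Fix an integer $d\ge0$. Choose pairwise distinct points $r_{ij}\in I$, $1\le i\le n-1$, $j\ge1$, such that each sequence $(r_{ij})_j$ is dense in $I$. Choose $f_i^*\in C^d([1,R])$ with
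$$
(f_i^*)^{(d)}(r)=\sum_j2^{-j}|r-r_{ij}| .
$$
Extend the $e_i$ smoothly to $[1,R]$ and put $\mathbf f^*=\sum_if_i^*e_i$.

**Throughout this section, $\mathbf u$ is a weak solution with a force $\mathbf f\in\mathbf f^*+\mathcal F^{d+1}$.** On $I$ we write $f_i=\mathbf f\cdot e_i$.

### 4.1 Identities that are preserved by Lie brackets

**Lemma 4.1** *Let $J\subset I$ be an open interval and $g_0,\dots,g_{n-1}\in C^{d+1}(J)$. If $g_0=\sum_{i\ge1}f_ig_i$ on $J$, then all the $g_i$ vanish on $J$.*

*Proof.* Differentiating $d$ times shows that $\sum_i(f_i^*)^{(d)}g_i\in C^1(J)$. The one-sided derivatives of this function at $r_{ij}\in J$ differ by $2^{1-j}g_i(r_{ij})$. So each $g_i$ with $i\ge1$ vanishes on a dense set, and then $g_0=0$ as well. ∎

A *differential polynomial* is a polynomial $\varphi$ in the components of $y$ and their $x$-derivatives, with coefficients in $C^\infty(I\times G;\mathbb C)$. It is *null on $J$* if $\int_G\varphi\,dx=0$ for all $r\in J$ when it is evaluated on our solution.

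A *field* is a triple $Y=(Y^v,Y^U,Y^{\mathbf t})$ of such polynomials, of the same shape as $y$. It acts as the derivation $Y\varphi=D\varphi[Y]$, where $D$ is the derivative with respect to $y$. We put $X=\partial_r+\mathcal X$, where $\partial_r$ acts on coefficients. The commutators
$$
[Y,Z]=DZ[Y]-DY[Z],\qquad[Y,X]=D\mathcal X[Y]-DY[\mathcal X]-\partial_rY
$$
are again fields.

Let $A_i=(0,0,e_i)$. Let $\mathfrak g$ be the smallest $C^\infty(I)$-module of fields that contains the $A_i$ and is closed under commutators and under $Y\mapsto[Y,X]$. The coefficients of its elements do not depend on $x$.

**Lemma 4.2** *(i) If $\varphi$ is null on $J$, then so are $X\varphi$ and $Y\varphi$ for all $Y\in\mathfrak g$.*

*(ii) If $\boldsymbol\xi$ is an adjoint solution whose mean $\boldsymbol\xi_0$ vanishes identically, then $\langle\eta,Y(y)\rangle=0$ on $I$ for all $Y\in\mathfrak g$.*

*Proof.* (i) Differentiation in $r$ gives
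$$0=\int_GX\varphi\,dx-\sum_if_i\int_GA_i\varphi\,dx .$$
By Lemmas 3.1(i) and 4.1, $X\varphi$ and $A_i\varphi$ are null. The property of preserving null polynomials passes to commutators and to $C^\infty(I)$-linear combinations.

(ii) Let $\mathfrak n$ be the module of fields $Z$ with $\langle\eta,Z(y)\rangle=0$ on $I$. It contains the $A_i$, since $\boldsymbol\xi_0=0$. By Lemma 3.1(iv),
$$
\frac{d}{dr}\langle\eta,Z\rangle=\langle\eta,[X,Z]\rangle-\sum_if_i\langle\eta,[A_i,Z]\rangle .
$$
Lemma 4.1 gives $[X,\mathfrak n]\subset\mathfrak n$ and $[A_i,\mathfrak n]\subset\mathfrak n$. By the Jacobi identity, the set $\{Y\in\mathfrak n:[Y,\mathfrak n]\subset\mathfrak n\}$ has all the closure properties that define $\mathfrak g$. Hence it contains $\mathfrak g$. ∎

### 4.2 Computation of the brackets

For a tangential field $W$ put
$$
\mathcal E_iW=\partial_iW+e_i\operatorname{div}_TW-2r^{-1}e_i^\theta W^\theta\mathbf e_r .
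$$
The tangential block of $\mathbb E(\boldsymbol\xi)$ is the symmetric part of $\nabla_T\boldsymbol\xi_T$ plus $r^{-1}\xi^r\mathbf e_\theta\otimes\mathbf e_\theta$. Integration by parts therefore gives
$$
\int_G\boldsymbol\xi\cdot\mathcal E_iW\,dx=-2\int_GW\cdot\mathbb E(\boldsymbol\xi)e_i\,dx .\tag{4.1}
$$
Below, $c$ denotes various vector functions of $r$ alone. The symbol $O[v]$ denotes various differential polynomials in $v$ alone, with coefficients independent of $x$.

**Lemma 4.3** *For $1\le i,j\le n-1$ and $l\ge1$, the module $\mathfrak g$ contains fields of the form*
$$
B_i=(0,\;e_i,\;ve_i+c),\qquad C_i=(0,\;m_ive_i,\;\mathcal E_iU+O[v]),
$$
*as well as the fields*
$$
\begin{aligned}
P_i^l&=\big(0,\;0,\;\mathcal E_i(e_i\partial_i^lv)\big),\\
Q_{ij}^l&=\big(0,\;0,\;m_j\mathcal E_i(e_i\partial_i^l\partial_jv)-2m_i\mathcal E_j(e_i\partial_i^{l+1}v)\big).
\end{aligned}
$$

*Proof.* The only nonlinear term of (3.4) that contains $\mathbf t$ is $v\,\mathsf ms$. Hence $B_i=m_i^{-1}[A_i,X]$ has the stated form. Next,
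$$
\begin{aligned}
D\mathcal X[B_i]&=\big(0,\;m_ive_i+c,\;\partial_iU-2r^{-1}e_i^\theta U^\theta\mathbf e_r+O[v]\big),\\
DB_i[\mathcal X]+\partial_rB_i&=\big(0,\;c,\;-e_i\operatorname{div}_TU+O[v]\big).
\end{aligned}
$$
The difference of these expressions is $[B_i,X]$. We obtain $C_i$ by subtracting a combination of the $B_j$ that removes $c$ from the second component.

Give the weights $0,1,2$ to $v,U,\mathbf t$, respectively, and the same weights to their $x$-derivatives. A field has weight at most $w$ if the monomials in its three components have weights at most $w$, $w+1$, $w+2$. Weights add under commutators, and a field of weight at most $-3$ is zero.

The leading parts of $X$ and $C_i$ have weights $1$ and $-1$. They are the linear maps
$$
\hat X=(-\operatorname{div}_TU,\;\mathsf ms,\;0),\qquad\hat C_i=(0,\;m_ive_i,\;\mathcal E_iU).
$$
All other terms of $X$, including $\partial_r$, have weight at most $0$. Thus $H_i=[C_i,X]$ has weight at most $0$, with leading part
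$$
\hat H_i=\hat X\hat C_i-\hat C_i\hat X=\big(-m_i\partial_iv,\;\;\mathsf m\partial_iU+2m_ie_i\operatorname{div}_TU,\;\;-\mathcal E_i(\mathsf ms)\big).
$$
The field $[C_i,H_i]$ has weight at most $-1$, with leading part
$$
\hat H_i\hat C_i-\hat C_i\hat H_i=\big(0,\;\;4m_i^2e_i\partial_iv,\;\;-\mathcal E_i(2\mathsf m\partial_iU+3m_ie_i\operatorname{div}_TU)\big).
$$
A field of weight at most $-2$ equals its leading part. Therefore the following identities are exact:
$$
[C_i,[C_i,H_i]]=-9m_i^2P_i^1,\qquad[P_i^l,H_j]=\hat H_jP_i^l-P_i^l\hat H_j=Q_{ij}^l .
$$
Since $Q_{ii}^l=-m_iP_i^{l+1}$, the assertion follows by induction on $l$. ∎

### 4.3 The spectrum of the radial velocity

Let $I_*$ be the set of $r\in I$ with the following two properties:

- $e_i(r)\cdot\kappa(k,r)\ne0$ for all $i$ and all $k\ne0$;
- for each $k$, either $v_k(r)\ne0$ or $v_k$ vanishes near $r$.

This set is a countable intersection of dense open sets, so it is dense in $I$. For $r\in I_*$, the additive maps $k\mapsto e_i\cdot\kappa$ are injective. Put
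$$\Lambda(r)=\{0\}\cup\{k:v_k(r)\ne0\},$$
and let $\Lambda_{\mathbf u}$ be the group generated by the spectrum of $\mathbf u$.

**Lemma 4.4** *For every $r_0\in I_*$ we have $\Lambda(r_0)=\Lambda_{\mathbf u}$.*

*Proof.* Let $k\notin\Lambda(r_0)$. Then $\varphi=e^{-\mathrm ik\cdot x}v$ is null on an interval $J\ni r_0$.

*Step 1: $\Lambda(r_0)$ is a group.* By (3.4),
$$
\begin{aligned}
X^2v&=-\operatorname{div}_T(\mathsf ms)+(\text{terms linear in }v,U),\\
X^3v&=-\operatorname{div}_T(v\,\mathsf m^2s)+(\text{terms linear in }y)+(\text{terms without }\mathbf t).
\end{aligned}
$$
The $s$-component of $P_1^l$ is $2e_1\partial_1^{l+1}v$. Hence
$$P_1^lX^3v=-2m_1^2\,\partial_1(v\,\partial_1^{l+1}v)+(\text{terms linear in }v).$$
By Lemma 4.2(i), the $k$-th Fourier coefficient of this expression vanishes at $r_0$. The linear terms do not contribute, since $v_k(r_0)=0$. Put $\lambda_a=e_1\cdot\kappa(a,r_0)$. As $\lambda_k\ne0$, we obtain
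$$
\sum_a\lambda_a^{l+1}v_a(r_0)v_{k-a}(r_0)=0,\qquad l\ge1 .
$$
Lemma A.3 gives $v_a(r_0)v_{k-a}(r_0)=0$ for all $a\ne0$. So no $k\notin\Lambda(r_0)$ is a sum of two elements of $\Lambda(r_0)$. Since $v$ is real, $\Lambda(r_0)$ is also symmetric, and hence it is a group.

*Step 2: $U_k=0$ on $J$.* The first equation in (3.4) gives $\kappa\cdot U_k=0$ on $J$. This suffices if $n=2$.

If $n=3$, we use that $C_1X^2\varphi$ is null on $J$, where
$$
C_1X^2v=-\operatorname{div}_T\mathsf m(\partial_1U+e_1\operatorname{div}_TU)+O[v].
$$
At any $r\in J\cap I_*$, the spectrum of $O[v]$ lies in the group $\Lambda(r)$, which does not contain $k$. Hence $\kappa\cdot\mathsf mU_k=0$ at $r$. We also have $\kappa\cdot U_k=0$, $m_1\ne m_2$ and $\kappa\cdot e_i\ne0$, so $U_k(r)=0$. By continuity, $U_k=0$ on $J$.

*Step 3: conclusion.* The second equation in (3.4) now gives $s_k=0$ on $J$. This holds for every $k\notin\Lambda(r_0)$, so the spectra of $v,U,s$ at $r_0$ lie in $\Lambda(r_0)$. The same is true of their products. The tangential part of the third equation then reduces to $\kappa q_k(r_0)=0$.

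Thus the spectrum of $y(r_0)$ lies in $\Lambda(r_0)$, and Lemma 3.1(ii) yields $\Lambda_{\mathbf u}\subset\Lambda(r_0)$. The reverse inclusion is clear. ∎

### 4.4 Uniqueness for the adjoint problem

**Theorem 4.5** *An adjoint solution $\boldsymbol\xi$ at $\mathbf u$ whose spectrum lies in $\Lambda_{\mathbf u}\setminus\{0\}$ is zero.*

*Proof. Step 1: the tangential block of $\mathbb E(\boldsymbol\xi)$ vanishes for $r\in I$.* Put $E_{ij}=e_i\cdot\mathbb E(\boldsymbol\xi)e_j$. The spectra of these functions lie in $\Lambda_{\mathbf u}\setminus\{0\}$. Lemma 4.2(ii) for $P_i^l$, together with (4.1), gives
$$\int_GE_{ii}\,\partial_i^lv\,dx=0,\qquad l\ge1 .$$
At $r\in I_*$, Lemma A.3 yields $v_k\,(E_{ii})_{-k}=0$ for $k\ne0$. By Lemma 4.4, $E_{ii}=0$ on $I_*$, and hence on $I$.

If $n=3$, the fields $Q_{12}^l$ now give $\int_GE_{12}\,\partial_1^{l+1}v\,dx=0$. So $E_{12}=0$ in the same way.

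*Step 2: $\boldsymbol\xi$ is constant.* If $n=3$, Step 1 gives $\partial_z\xi^z=0$ and $\partial_z\xi^\theta+r^{-1}\partial_\theta\xi^z=0$. Averaging the second equation in $z$ shows that both of its terms vanish. As $\boldsymbol\xi_0=0$, we get $\xi^z=0$ and $\partial_z\xi^\theta=0$.

In both dimensions, Step 1 gives $\xi^r=-\partial_\theta\xi^\theta$, and $\operatorname{div}\boldsymbol\xi=0$ then gives $\partial_r\xi^r=0$. Since $\boldsymbol\xi_0=0$, there is a smooth $\chi=\chi(\theta)$ such that, for $r\in I$,
$$
\boldsymbol\xi=\chi\mathbf e_\theta-\chi_\theta\mathbf e_r,\qquad 2\mathbb E(\boldsymbol\xi)\mathbf u=r^{-1}b\,(U^\theta\mathbf e_r+v\mathbf e_\theta),\qquad b=-\chi_{\theta\theta}-\chi .
$$
In particular, $\operatorname{div}(\mathbb A^*\nabla\boldsymbol\xi)$ is smooth there. The axial component of the curl of (3.3) shows that
$$bv'-r^{-1}\partial_\theta(bU^\theta)=\psi\quad\text{for some }\psi\in C^\infty(I\times G).$$
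Therefore the differential polynomial
$$\varphi=b_\theta\big(b\,Xv-r^{-1}\partial_\theta(bU^\theta)-\psi\big)$$
is null. By Lemma 4.2(i), so is $B_i\varphi=-r^{-1}e_i^\theta b_\theta^2$ for every $i$. Some $e_i^\theta$ is non-zero, so $b$ is constant. Its mean is zero, so $\chi_{\theta\theta}+\chi=0$.

This says that $\boldsymbol\xi$ is a constant Cartesian vector with $\xi^z=0$ for $r\in I$. By Lemma 3.1(iii), it is constant in $\Omega$.

*Step 3: the constant is zero.* If a component is of type (D) or (S), then $\boldsymbol\xi\cdot\boldsymbol\nu=0$ on it, and so $\boldsymbol\xi=0$.

Otherwise $n=2$ and both components are of type (N). Suppose that $\boldsymbol\xi\ne0$. For $\mathbf w\in V$,
$$
0=\langle D\mathcal N(\mathbf u)\mathbf w,\boldsymbol\xi\rangle=\big\langle(\mathbf u\cdot\boldsymbol\nu)\boldsymbol\xi+(\mathbf u\cdot\boldsymbol\xi)\boldsymbol\nu,\mathbf w\big\rangle_{\partial\Omega}.
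$$
The traces of elements of $V$ are all $H^{1/2}$ fields of zero total flux. Hence $(\mathbf u\cdot\boldsymbol\nu)\boldsymbol\xi+(\mathbf u\cdot\boldsymbol\xi)\boldsymbol\nu$ is a constant multiple of $\boldsymbol\nu$.

On each circle, $\mathbf u$ is continuous and $\xi^\theta$ has exactly two zeros. The tangential component of the last relation gives $v=0$ on $\partial\Omega$. The normal component then says that $U^\theta\xi^\theta$ is constant, so $U=0$ on $\partial\Omega$. By condition (N), the non-zero modes of $\mathbf t$ vanish there too.

Thus $y(1)$ is invariant, and $\Lambda_{\mathbf u}=\{0\}$ by Lemma 3.1(ii). The spectrum of $\boldsymbol\xi$ is then empty, a contradiction. ∎

## 5 Invariance of all weak solutions for generic invariant forces

A subset of the Fréchet space $\mathcal F^\infty$ is *residual* if it contains a countable intersection of dense open sets. Such a set is dense.

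**Theorem 5.1** *Let $\mathbb A$ and the boundary conditions be as in Section 2. There is a residual set $\mathcal R\subset\mathcal F^\infty$ such that, for $\mathbf f\in\mathcal R$, every weak solution is invariant.*

*Proof.* First fix $d$ and $\mathbf f^*$ as in Section 4. For a subgroup $\Lambda\ne\{0\}$ of $\mathbb Z^{n-1}$, let $V_\Lambda\subset V$ consist of the fields with spectrum in $\Lambda$. The set
$$\mathcal U_\Lambda=\{\mathbf u\in\mathbf u_*+V_\Lambda:\Lambda_{\mathbf u}=\Lambda\}$$
is open in $\mathbf u_*+V_\Lambda$, because finitely many modes of $\mathbf u$ generate $\Lambda_{\mathbf u}$. Consider the map
$$
\Psi:\mathcal U_\Lambda\times\mathcal F^{d+1}\to V_\Lambda',\qquad\Psi(\mathbf u,\mathbf g)=\big(\mathcal N(\mathbf u)-\mathbf f^*-\mathbf g\big)\big|_{V_\Lambda}.
$$
Since $\Lambda$ is a group, $\mathcal N(\mathbf u)-\mathbf f^*-\mathbf g$ vanishes on all modes outside $\Lambda$. So the zeros of $\Psi$ are exactly the weak solutions with force $\mathbf f^*+\mathbf g$ and $\Lambda_{\mathbf u}=\Lambda$. As in Section 3.1, $D_{\mathbf u}\Psi$ is Fredholm of index zero. Hence $D\Psi$ has closed range.

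Suppose that $\boldsymbol\xi\in V_\Lambda$ annihilates this range at a zero of $\Psi$. Variation of $\mathbf g$ gives $\boldsymbol\xi_0=0$. Variation of $\mathbf u$ gives $\langle D\mathcal N(\mathbf u)\mathbf w,\boldsymbol\xi\rangle=0$ for $\mathbf w\in V_\Lambda$, and this identity is automatic for the modes of $\mathbf w$ outside $\Lambda$. Thus $\boldsymbol\xi$ is an adjoint solution, and Theorem 4.5 gives $\boldsymbol\xi=0$. So $D\Psi$ is onto.

By Theorem B.1, for a residual set of $\mathbf g$ the operator $D_{\mathbf u}\Psi$ is onto, and hence injective, at every zero of $\Psi(\cdot,\mathbf g)$. On the other hand, if $\mathbf u$ is a zero, then so is every $\tau_\alpha\mathbf u$. By Lemma A.1 we may differentiate in $\alpha$. The $x$-derivatives of $\mathbf u$ therefore lie in the kernel of $D_{\mathbf u}\Psi$, and they do not all vanish because $\Lambda\ne\{0\}$. For these $\mathbf g$ there is consequently no zero at all.

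There are countably many subgroups $\Lambda$, and $\mathbf f^*+\mathcal F^{d+1}$ is dense in $\mathcal F^d$. We have thus proved that, for every finite $d$,
$$
\text{the forces with no non-invariant solution are dense in }\mathcal F^d.\tag{5.1}
$$

For $M\in\mathbb N$, let $\mathcal B_M$ be the set of $\mathbf f\in\mathcal F^0$ that have a weak solution with
$$\|\mathbf u\|_{H^1}\le M,\qquad\|\mathbf u-\mathbf u_0\|_{L^2}\ge1/M,$$
where $\mathbf u_0$ is the mean over $G$. By Rellich's theorem and the weak continuity of $\mathcal N$, the set $\mathcal B_M$ is closed in $\mathcal F^0$.

By (5.1), any smooth force can be approximated in $\mathcal F^d$ by forces outside $\mathcal B_M$. Since $\mathcal B_M$ is closed, these can be replaced by smooth ones. As $d$ is arbitrary, $\mathcal F^\infty\setminus\mathcal B_M$ is open and dense in $\mathcal F^\infty$. We take $\mathcal R=\mathcal F^\infty\setminus\bigcup_M\mathcal B_M$. ∎

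Suppose now that some component is of type (D) or (S). Then the space $V_0$ of invariant elements of $V$ consists of tangential fields. For $W,\mathbf w\in V_0$ we have
$$\langle\mathcal N(\mathbf u_*+W),\mathbf w\rangle=\langle\mathcal N(\mathbf u_*),\mathbf w\rangle+\langle\mathcal LW,\mathbf w\rangle,$$
where
$$
\langle\mathcal LW,\mathbf w\rangle=a(W,\mathbf w)-F\langle r^{-1}W'+r^{-2}W^\theta\mathbf e_\theta,\mathbf w\rangle_\Omega .\tag{5.2}
$$
The linear operator $\mathcal L:V_0\to V_0'$ is Fredholm of index zero. We call $F$ *resonant* if $\ker\mathcal L\ne\{0\}$.

**Corollary 5.2** *Let some component be of type (D) or (S).*

*(i) If $F$ is not resonant, then a weak solution exists for every $\mathbf f\in\mathcal F^\infty$. It is unique for a residual set of $\mathbf f$.*

*(ii) If $F$ is resonant, then there is no weak solution for a residual set of $\mathbf f\in\mathcal F^\infty$.*

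*Proof.* The invariant solutions are the fields $\mathbf u_*+W$ with $\mathcal LW=\mathbf f-\mathcal N(\mathbf u_*)$ in $V_0'$. In case (i) there is exactly one.

In case (ii), some non-zero $\boldsymbol\zeta\in V_0$ annihilates the range of $\mathcal L$. An invariant solution can then exist only if $\langle\mathbf f,\boldsymbol\zeta\rangle_\Omega=\langle\mathcal N(\mathbf u_*),\boldsymbol\zeta\rangle$. This equation defines a closed, nowhere dense subset of $\mathcal F^\infty$.

In both cases, Theorem 5.1 excludes all other solutions for $\mathbf f\in\mathcal R$. ∎

## 6 Mixed and slip problems for the classical Navier–Stokes system

Let $n=2$. Both $\mathbb A\zeta=\zeta$ and $\mathbb A\zeta=\zeta+\zeta^\top$ satisfy Assumption 2.1. Both give the classical system with unit viscosity,
$$
-\Delta\mathbf u+(\mathbf u\cdot\nabla)\mathbf u+\nabla p=\mathbf f,\qquad\operatorname{div}\mathbf u=0\quad\text{in }\Omega .\tag{6.1}
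$$
The first tensor corresponds to the do-nothing condition, and the second to the traction and slip conditions.

### 6.1 Problems with a prescribed flux

**Theorem 6.1** *Let $R>1$. Consider (6.1) with one of the following sets of boundary conditions:*

*(a) $\mathbf u=-F\mathbf e_r$ on $\Gamma_0$ and $\partial_\nu\mathbf u-p\boldsymbol\nu=0$ on $\Gamma_1$;*

*(b) $\mathbf u=-F\mathbf e_r$ on $\Gamma_0$ and $2\mathbb E(\mathbf u)\boldsymbol\nu-p\boldsymbol\nu=0$ on $\Gamma_1$;*

*(c) $\mathbf u\cdot\mathbf e_r=-F/r$ and $(2\mathbb E(\mathbf u)\boldsymbol\nu+\beta_j\mathbf u)_T=0$ on $\Gamma_j$, $j=0,1$, where $\beta_0\ge0$ and $0\le\beta_1<2/R$.*

*Let $(\gamma,b)$ equal $(0,1)$, $(0,0)$ and $\big((2+\beta_0)^{-1},\beta_1R\big)$ in the three cases, respectively. Let $F$ be the unique real root of*
$$
(2-b)\Big(\gamma R^{F-2}+\int_1^Rr^{F-3}\,dr\Big)=1 .\tag{6.2}
$$
*Then the problem has no weak solution for a residual set of $\mathbf f\in\mathcal F^\infty$.*

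*Proof.* Since $b<2$, the left-hand side of (6.2) increases strictly from $0$ to $\infty$ as $F$ runs over $\mathbb R$. So the root exists and is unique. By Corollary 5.2(ii), it suffices to show that it is resonant.

Put $t=\log r$, $\ell=\log R$ and $W=r\,w(t)\mathbf e_\theta$. Then $\mathcal LW=0$ means that
$$
(\partial_t+F)(\partial_t+2)w=0,\qquad w_t(\ell)+bw(\ell)=0,
$$
together with $w(0)=0$ in cases (a) and (b), and $w_t(0)=\beta_0w(0)$ in case (c). The non-zero function
$$
w(t)=e^{-2t}\Big(\gamma+\int_0^te^{(2-F)t'}dt'\Big)
$$
satisfies $w_t+2w=e^{-Ft}$ and the condition at $t=0$. The condition at $t=\ell$ reads $e^{-F\ell}=(2-b)w(\ell)$, which is (6.2). ∎

In case (a) with $R=2$ the root is $F=3$, which gives example (1.1). In case (c) with $R=2$, $\beta_0=0$ and $\beta_1=3/4$, the root is again $3$. The kernel then consists of the Hamel flows in the example of Korobkov and Ren in [6].

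The linear Stokes problem is uniquely solvable in all these cases, except when $\beta_0=\beta_1=0$. Apart from that case, the non-existence is therefore caused by the convective term.

**Corollary 6.2** *Let the friction coefficients $\beta_0,\beta_1\ge0$ be constant. The slip problem for (6.1) in the annulus has a weak solution for all smooth forces and all smooth boundary data of zero total flux if and only if $\beta_1\ge2/R$.*

*Proof.* Necessity is Theorem 6.1(c). For sufficiency we use [6, Theorem 2.3]. For unit viscosity, it gives a solution for all such data in a smooth bounded plane domain, provided that $0\le\beta\in C^1$, $\beta\not\equiv0$ and $\beta\ge-2K$. Here $K$ is the curvature in the direction of the outer normal. In the annulus, $K=1$ on $\Gamma_0$ and $K=-1/R$ on $\Gamma_1$. ∎

### 6.2 The problem with a prescribed pressure drop

In the next result no parameter has to take a special value.

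**Theorem 6.3** *Consider (6.1) with $\partial_\nu\mathbf u-p\boldsymbol\nu=-P_j\boldsymbol\nu$ on $\Gamma_j$, $j=0,1$, where the constants $P_j$ satisfy*
$$P_0-P_1>\tfrac12(1-R^{-2}).$$
*Then there is no weak solution for $\mathbf f$ in a residual subset of a neighbourhood of zero in $\mathcal F^\infty$.*

*Proof.* An invariant solution has the form $Qr^{-1}\mathbf e_r+w(r)\mathbf e_\theta$ with $Q\in\mathbb R$. Testing the equation with $r^{-1}\mathbf e_r\in V$ gives
$$
P_0-P_1+\int_1^Rf^r\,dr=(1-R^{-2})\Big(Q-\frac{Q^2}2\Big)-\int_1^R\frac{w^2}r\,dr\le\frac12(1-R^{-2}).
$$
For $w=0$ and $\mathbf f=0$, this is the obstruction found in [15]. It excludes invariant solutions when $\mathbf f$ is small in $\mathcal F^0$. Theorem 5.1 excludes the others. ∎

## 7 Dirichlet problems with non-zero fluxes for the anisotropic Navier–Stokes system

In this section both components are of type (D). The total flux of $\mathbf u_*$ is zero, so the compatibility condition in Leray's problem is satisfied.

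### 7.1 Non-existence in the plane for an almost isotropic tensor

**Theorem 7.1** *Let $n=2$, $0<\varepsilon<1$ and $R=e^{\pi/\sqrt\varepsilon}$. Let*
$$\mathbb A\zeta=\zeta(\mathbb I-\varepsilon\,\mathbf e_\theta\otimes\mathbf e_\theta).$$
*For a residual set of $\mathbf f\in\mathcal F^\infty$, system (2.1) has no weak solution with $\mathbf u=-2r^{-1}\mathbf e_r$ on $\partial\Omega$.*

*Proof.* The tensor is smooth, and $(1-\varepsilon)|\zeta|^2\le\mathbb A\zeta:\zeta\le|\zeta|^2$. Put $t=\log r$ and $W=w(t)\mathbf e_\theta$. For $F=2$, the equation $\mathcal LW=0$ reads
$$
w_{tt}-(1-\varepsilon)w+2(w_t+w)=0,\qquad w(0)=w(\pi/\sqrt\varepsilon)=0 .
$$
It has the solution $w=e^{-t}\sin(\sqrt\varepsilon\,t)$. Corollary 5.2(ii) applies. ∎

### 7.2 Non-existence in three dimensions for a symmetric stress

The stress in Theorem 7.1 is not symmetric. In three dimensions the tensor can have all the symmetries of elasticity theory, and in particular those required in [12].

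**Theorem 7.2** *Let $n=3$ and $R>1$. There is a real-analytic invariant tensor $\mathbb A$ with*
$$a_{ij}^{\alpha\beta}=a_{\alpha j}^{i\beta}=a_{i\beta}^{\alpha j}=a_{ji}^{\beta\alpha},$$
*uniformly positive definite on symmetric matrices, with the following property. For a residual set of $\mathbf f\in\mathcal F^\infty$, system (2.1) has no weak solution with $\mathbf u=-r^{-1}\mathbf e_r$ on $\partial\Omega$.*

*Proof.* Put $t=\log r$, $\ell=\log R$ and $\mu=(1/4+4\pi^2/\ell^2)^{1/2}$. Let $\omega$ solve
$$\omega_t=\mu+\tfrac12\sin2\omega,\qquad\omega(0)=0.$$
Since $\int_0^{2\pi}(\mu+\frac12\sin2\omega)^{-1}d\omega=2\pi(\mu^2-\frac14)^{-1/2}=\ell$, we have $\omega(\ell)=2\pi$. Define
$$
\mathbf a=-\sin\omega\,\mathbf e_\theta+\cos\omega\,\mathbf e_z,\qquad\mathbf b=\cos\omega\,\mathbf e_\theta+\sin\omega\,\mathbf e_z,
$$
$$
\mathsf m=\tfrac12\,\mathbf a\otimes\mathbf a+\mu(\mathbf a\otimes\mathbf b+\mathbf b\otimes\mathbf a)+4\mu^2\,\mathbf b\otimes\mathbf b .
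$$
On tangential vectors, $\mathsf m$ is positive definite with distinct eigenvalues. Put $\mathsf M=\mathsf m^{-1}$ and
$$
\mathbb A\zeta=\zeta+\zeta^\top+(\mathsf Mg-g)\otimes\mathbf e_r+\mathbf e_r\otimes(\mathsf Mg-g),\qquad g=\big((\zeta+\zeta^\top)\mathbf e_r\big)_T .
$$
This tensor has the stated symmetries, and the matrix associated with it in Section 2 is $\mathsf M$. For symmetric $\zeta$ with tangential block $\zeta_{TT}$,
$$\mathbb A\zeta:\zeta=2\zeta_{rr}^2+2|\zeta_{TT}|^2+\mathsf Mg\cdot g ,$$
so it is uniformly positive definite.

The eigenvectors of $\mathsf m$ are fixed in the frame $\mathbf a,\mathbf b$. Hence there are constants $\omega_i$ with
$$e_i\cdot\kappa=k_1r^{-1}\cos(\omega+\omega_i)+k_2\sin(\omega+\omega_i).$$
This function is analytic. It is not identically zero for $k\ne0$, as one sees at the zeros of the sine and of the cosine. Thus Assumption 2.1 holds with $I=(1,R)$.

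It remains to show that $F=1$ is resonant. For $W\in V_0$ put $s=\mathsf M(W'-r^{-1}W^\theta\mathbf e_\theta)$. The equation $\mathcal LW=0$ reads
$$(r^2s^\theta+rW^\theta)'=0,\qquad(rs^z+W^z)'=0 .$$
It holds if $rs+W=\mathbf e_z$, that is, if
$$
W_t-W^\theta\mathbf e_\theta=\mathsf m(\mathbf e_z-W).\tag{7.1}
$$
Take $W=\mathbf e_z-\rho\,\mathbf a$ with $\rho=(\mu/\omega_t)^{1/2}$. This field is non-zero and vanishes at $t=0$ and $t=\ell$. We have $\rho_t=-\frac12\rho\cos2\omega$, $\mathbf a_t=-\omega_t\mathbf b$ and $\mathbf e_\theta=-\sin\omega\,\mathbf a+\cos\omega\,\mathbf b$. Therefore
$$
W_t-W^\theta\mathbf e_\theta=\rho\Big(\big(\tfrac12\cos2\omega+\sin^2\omega\big)\mathbf a+\big(\omega_t-\tfrac12\sin2\omega\big)\mathbf b\Big)=\rho\big(\tfrac12\mathbf a+\mu\mathbf b\big)=\rho\,\mathsf m\mathbf a .
$$
This is (7.1), and Corollary 5.2(ii) applies. ∎

### 7.3 Uniqueness in the plane for large data

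For a symmetric stress in the plane, the other case of Corollary 5.2 always occurs.

**Theorem 7.3** *Let $n=2$, and let $\mathbb A$ satisfy Assumption 2.1 and $a_{ij}^{\alpha\beta}=a_{\alpha j}^{i\beta}=a_{i\beta}^{\alpha j}$. For every invariant datum $\mathbf u_*$, the Dirichlet problem for (2.1) has exactly one weak solution for a residual set of $\mathbf f\in\mathcal F^\infty$. In particular, this holds for the classical system (6.1).*

*Proof.* Let $W=r\,w(r)\mathbf e_\theta\in\ker\mathcal L$. By the symmetries of $\mathbb A$ and (5.2),
$$r^3\mathsf Mw'+Fr^2w=c$$
for a constant $c$. Put $\rho(r)=\exp\int_1^rF(r_1\mathsf M(r_1))^{-1}dr_1$. Then $(\rho w)'=c\rho/(r^3\mathsf M)$. Since $\mathsf M>0$ and $w(1)=w(R)=0$, we get $c=0$ and $w=0$. So no $F$ is resonant, and Corollary 5.2(i) applies. ∎

## APPENDIX

## A Analyticity in the angular variables and its consequences

The first proof uses the parameter trick (cf. [2]).

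**Lemma A.1** *Let $\mathbf u$ be a weak solution with $\mathbf f\in\mathcal F^0$, and let $\boldsymbol\xi$ be an adjoint solution at $\mathbf u$. The maps $\alpha\mapsto\tau_\alpha\mathbf u$ and $\alpha\mapsto\tau_\alpha\boldsymbol\xi$ are real-analytic from $G$ to $H^1(\Omega)^n$. For some $C,\delta>0$,*
$$
\|\mathbf u_k\|_{H^1(1,R)}+\|\boldsymbol\xi_k\|_{H^1(1,R)}+\|p_k\|_{L^2(1,R)}+\|p_k^*\|_{L^2(1,R)}\le Ce^{-\delta|k|}.
$$

*Proof.* Let $\Pi$ be the projection onto the modes $|k|>K$. It preserves $V$. For $\mathbf w\in\Pi V$,
$$\|\mathbf w\|_{L^2}\le CK^{-1}\|\mathbf w\|_{H^1},\qquad\|\mathbf w\|_{L^4}\le CK^{-1/4}\|\mathbf w\|_{H^1}.$$
By (3.1), $D\mathcal N(\mathbf u)$ is coercive on $\Pi V$ when $K$ is large.

The analytic implicit function theorem now applies to the equation $\mathcal N(\tilde{\mathbf u})|_{\Pi V}=0$. For its solutions near $\mathbf u$, the part $\Pi\tilde{\mathbf u}$ is an analytic function of $(1-\Pi)\tilde{\mathbf u}$. The fields $\tau_\alpha\mathbf u$ with small $\alpha$ are such solutions, and $(1-\Pi)\tau_\alpha\mathbf u$ is a trigonometric polynomial in $\alpha$. So $\tau_\alpha\mathbf u$ is analytic near $\alpha=0$, and hence on $G$.

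Likewise, the equations
$$\langle D\mathcal N(\tau_\alpha\mathbf u)\mathbf w,\tau_\alpha\boldsymbol\xi\rangle=0,\qquad\mathbf w\in\Pi V,$$
form a coercive linear problem for $\Pi\tau_\alpha\boldsymbol\xi$ with analytic data. So $\tau_\alpha\boldsymbol\xi$ is analytic.

By (2.1) and (3.2), $\tau_\alpha\nabla p$ and $\tau_\alpha\nabla p^*$ are analytic with values in $H^{-1}$. The Fourier coefficients of an analytic map on $G$ decay exponentially. For the pressures, we finally apply Nečas' inequality $\|g\|_{L^2/\mathbb R}\le C\|\nabla g\|_{H^{-1}}$ to each non-zero mode. ∎

The next statement is Ovsyannikov's theorem [17].

**Lemma A.2** *Let $\mathcal B(r)$, $1\le r\le R$, be a measurable family of linear operators with*
$$|\mathcal B(r)\mathbf z|_{\delta'}\le C(\delta-\delta')^{-1}|\mathbf z|_\delta,\qquad0<\delta'<\delta\le\delta_0 .$$
*For each initial value $\mathbf z(r_0)\in\mathcal Y_{\delta_0}$, the equation $\mathbf z'=\mathcal B\mathbf z$ has a local solution with values in $\mathcal Y_{\delta_0/2}$. A solution in $C([1,R];\mathcal Y_{\delta_0})$ that vanishes at one point vanishes identically.*

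*Proof.* Divide $[\delta_0/2,\delta_0]$ into $j$ equal parts. The $j$-th iterate of $\mathbf z\mapsto\int_{r_0}^r\mathcal B\mathbf z$ has norm at most
$$\frac1{j!}\Big(\frac{2Cj|r-r_0|}{\delta_0}\Big)^j\le\Big(\frac{2eC|r-r_0|}{\delta_0}\Big)^j$$
from $\mathcal Y_{\delta_0}$ to $\mathcal Y_{\delta_0/2}$. This gives existence and uniqueness for $|r-r_0|<\delta_0/(2eC)$. That length does not depend on $r_0$, so uniqueness propagates to $[1,R]$. ∎

**Lemma A.3** *Let $k\mapsto\lambda_k$ be an injective additive map from $\mathbb Z^{n-1}$ to $\mathbb R$, and let $|c_k|\le Ce^{-\delta|k|}$. If $\sum_kc_k\lambda_k^l=0$ for all $l\ge2$, then $c_k=0$ for all $k\ne0$.*

*Proof.* The function $g(t)=\sum_kc_k\lambda_k^2e^{\mathrm i\lambda_kt}$ is holomorphic in a strip around $\mathbb R$. All its derivatives vanish at zero, so $g=0$. The mean value of $g(t)e^{-\mathrm i\lambda_kt}$ over $\mathbb R$ is $c_k\lambda_k^2$. ∎

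## B Parametric transversality

We use the following standard consequence of the Sard–Smale theorem [18] (see [8, Chapter 5]).

**Theorem B.1** *Let $\mathcal U$ be an open subset of a separable Banach space, and let $\mathcal P$ and $\mathcal Z$ be separable Banach spaces. Let $\Psi:\mathcal U\times\mathcal P\to\mathcal Z$ be smooth. Suppose that at each zero of $\Psi$ the derivative $D\Psi$ is onto and $D_u\Psi$ is Fredholm of index zero. Then, for a residual set of $g\in\mathcal P$, the operator $D_u\Psi(u,g)$ is onto at every zero $u$ of $\Psi(\cdot,g)$.*
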